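\documentclass[reqno]{amsart}
\usepackage[left=2.8cm, right=2.8cm, bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\renewcommand{\d}{\text{\rm d}}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title[A subharmonic function and the equidistribution of zeros]{A subharmonic function and the \\ equidistribution of zeros of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Erd\H{o}s--Tur\'an discrepancy inequality with the constant $4/\sqrt{\pi}$, a theorem of Carneiro, Das, Florea, Kumchev, Malik, Milinovich, Turnage-Butterbaugh and Wang (2021). Within the conjugate function approach of Ganelius (1954) and of Amoroso and Mignotte (1996), we apply the sub-mean value inequality to one elementary subharmonic function. No interval is smoothed, no extremal problem is solved, and there is no division into cases.
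\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A theorem of Erd\H{o}s and Tur\'an \cite{ET} says that the zeros of a polynomial are evenly spread in angle unless the polynomial is large on the unit circle, relative to its extreme coefficients. This note gives a simple proof of the quantitative form of their theorem obtained in \cite{AIM}.

Fix $N \geq 1$ and a polynomial
\[
P(z) = \prod_{j=1}^N \big(z - \rho_j\, e^{2\pi i \theta_j}\big), \qquad \rho_j > 0, \quad \theta_j \in \R/\Z.
\]
With $\log^+\! x = \max\{\log x, 0\}$, its size is measured by either of the {\it heights}
\[
H(P) = \max_{|z|=1} \frac{|P(z)|}{\sqrt{|P(0)|}} \qquad \text{and} \qquad h(P) = \int_0^1 \log^+ \frac{\big|P\big(e^{2\pi i\theta}\big)\big|}{\sqrt{|P(0)|}}\,\d\theta,
\]
which satisfy $h(P) \leq \log H(P)$. For an interval $I \subset \R/\Z$ of length $|I|$, write $N(I;P)$ for the number of indices $j$ with $\theta_j \in I$. The quantity to be bounded is the {\it discrepancy}
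\[
\mathcal{D}(P) = \sup_I \big| N(I;P) - |I|\,N \big|.
\]

The 1950 result of Erd\H{o}s and Tur\'an is $\mathcal{D}(P) \leq 16\sqrt{N \log H(P)}$. Four years later Ganelius \cite{G} lowered $16$ to $\sqrt{2\pi/k} = 2.6190\ldots$, where $k$ is Catalan's constant. The optimal constant is now known to be $\sqrt{2}$, by examples of Amoroso and Mignotte \cite{AM} and a theorem of Shu and Wang \cite{SW}. The stronger inequality
\begin{equation}\label{ETM}
\mathcal{D}(P) \leq C \sqrt{N\,h(P)}
\end{equation}
was found in 1992 by Mignotte \cite{M}, with $C = \sqrt{2\pi/k}$. Soundararajan \cite{S} reached $C = 8/\pi = 2.5464\ldots$ in 2019, and Carneiro, Das, Florea, Kumchev, Malik, Milinovich, Turnage-Butterbaugh and Wang \cite{AIM} reached $C = 4/\sqrt{\pi} = 2.2567\ldots$ in 2021. This last result is the one we prove.

\begin{theorem}[{\cite[Theorem 1]{AIM}}]\label{Thm1}
Every monic polynomial $P$ of degree $N$ that does not vanish at the origin satisfies
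\[
\mathcal{D}(P) \leq \frac{4}{\sqrt{\pi}}\,\sqrt{N\,h(P)}.
\]
\end{theorem}

The proof in \cite{AIM} smooths the characteristic function of $I$ with a kernel and compares the periodic Hilbert transforms of the dilates of that kernel with its Hilbert transform on $\R$. It then exhibits a singular extremal kernel, evaluates its Hilbert transform, and approximates it by admissible kernels. Very recently, Carneiro and Milinovich \cite{CM} developed this method to show that the best constant in \eqref{ETM} is $1.7593\ldots$. Their proof treats three regimes, with a different test function in each. None of these steps is needed below.

\smallskip

{\sc Remark.} Our contribution is the proof of Theorem \ref{Thm1}, and it does not reach the sharp constant of \cite{CM}. The extremal problems for the Hilbert transform that are solved in \cite{AIM} are bypassed, and we do not reprove their solution.

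\subsection{An inequality for conjugate functions}
Let $c$ be a single arch of the cosine,
\[
c(y) = \begin{cases} \cos y, & \text{if } |y| \leq \pi/2;\\ 0, & \text{if } |y| > \pi/2, \end{cases}
\qquad \text{so that} \qquad 0 \leq c \leq 1 \quad \text{and} \quad \int_{\R} c(y)\,\d y = 2.
\]
If the Taylor coefficients of an analytic function $f$ in the unit disk are square summable then, by Parseval's identity, $f(re^{2\pi i\theta})$ converges in $L^2(\R/\Z)$ as $r \to 1^-$. We call the limit the {\it boundary function} of $f$. Our tool is the following estimate.

\begin{theorem}\label{Thm2}
Let $f(z) = \sum_{n \geq 1} b_n z^n$ with $\sum_{n\geq 1} |b_n|^2 < \infty$, and let $u$ and $v$ be the real and imaginary parts of its boundary function. Then
\[
\int_0^1 \big(1 - c(v(\theta))\big)\,\d\theta \leq \int_0^1 |u(\theta)|\,\d\theta.
\]
\end{theorem}

We deduce Theorem \ref{Thm1} from Theorem \ref{Thm2} in Section \ref{Sec2}. In Section \ref{Sec3} we prove Theorem \ref{Thm2} by observing that $|x| + e^{-|x|}c(y)$ is subharmonic.

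The outline of the argument comes from earlier work. It was Ganelius \cite{G} who read the discrepancy as the oscillation of a conjugate function whose derivative is bounded on one side. The closest precedent is the short proof of Amoroso and Mignotte \cite{AM}, which combines this viewpoint with Kolmogorov's weak-type inequality. Proving inequalities for conjugate functions by means of a special subharmonic function is also a classical technique; see Pichorides \cite{Pi}. Our function is an elementary substitute for the harmonic extension of $|x|$ to a strip, which underlies Davis's sharp weak-type inequality \cite{D, Ch}. An integral estimate of the same shape as Theorem \ref{Thm2}, which contains Davis's inequality, is given by Ba\~nuelos, Hormozi and Volberg \cite[Theorem 2.1]{BHV}, and Brazitikos \cite{Br} obtains related estimates from harmonic functions in a half-strip. What we add is the choice of the special function, and the observation that it gives exactly the constant of \cite{AIM}.

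\section{The conjugate function approach revisited}\label{Sec2}

In this section we assume Theorem \ref{Thm2} and prove Theorem \ref{Thm1}. Using the principal branch of the logarithm, set
\[
f(z) = \sum_{j=1}^N \log\big(1 - z\,e^{-2\pi i\theta_j}\big) \qquad (|z| < 1).
\]
Then $f(0) = 0$ and the $n$-th Taylor coefficient of $f$ has modulus at most $N/n$, so Theorem \ref{Thm2} applies to $\lambda f$ for every $\lambda > 0$. Since $1 - e^{2\pi i t} = 2\sin(\pi t)\,e^{\pi i (t - 1/2)}$, the boundary function of $f$ is $u + iv$, where
\[
u(\theta) = \sum_{j=1}^N \log\big|2\sin \pi(\theta - \theta_j)\big|, \qquad v(\theta) = \pi \sum_{j=1}^N \Big( \{\theta - \theta_j\} - \tfrac12 \Big),
\]
and $\{t\} \in [0,1)$ is the fractional part of $t$.

\subsection{The real part and $h(P)$}
Following Schur \cite{Schur}, we discard the first term on the right-hand side of
\[
\big|e^{2\pi i\theta} - \rho_j\, e^{2\pi i\theta_j}\big|^2 = (1-\rho_j)^2 + 4\rho_j \sin^2 \pi(\theta - \theta_j)
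\]
and take the product over $j$. This gives $e^{u(\theta)} \leq |P(e^{2\pi i\theta})|/\sqrt{|P(0)|}$. The mean of $u$ is ${\rm Re}\,f(0) = 0$, and therefore
\begin{equation}\label{height}
\int_0^1 |u(\theta)|\,\d\theta = 2\int_0^1 \max\{u(\theta),0\}\,\d\theta \leq 2\,h(P).
\end{equation}

\subsection{The imaginary part and $\mathcal{D}(P)$}
The function $v$ is periodic and right-continuous. It increases with slope $\pi N$, except that each $\theta_j$ contributes a downward jump of size $\pi$. Thus, for $a \leq b \leq a+1$,
\[
v(a) - v(b) = \pi\Big( N\big((a,b];P\big) - (b-a)N \Big).
\]
The other types of interval are reached by taking one-sided limits in $a$ and $b$. Hence the interval $J = (\inf v,\, \sup v)$ has length
\begin{equation}\label{length}
|J| \geq \pi\,\mathcal{D}(P).
\end{equation}

Since $v$ never jumps upward, it takes every value $y \in J$. Indeed, by periodicity there are $a < b$ with $v(a) < y < v(b)$, and the point $t = \inf\{\theta > a : v(\theta) \geq y\}$ satisfies $y \leq v(t) \leq v(t^-) \leq y$. Substituting $y = v(\theta)$ on each linear piece of $v$, we conclude that
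\begin{equation}\label{cover}
\int_J \phi(y)\,\d y \leq \pi N \int_0^1 \phi(v(\theta))\,\d\theta
\end{equation}
for every Borel function $\phi \geq 0$.

\subsection{Conclusion}\label{Concl}
Let $\lambda > 0$ and take $\phi(y) = 1 - c(\lambda y)$. Applying in turn \eqref{length}, \eqref{cover}, Theorem \ref{Thm2} and \eqref{height}, we obtain
\begin{align*}
\pi\,\mathcal{D}(P) - \frac{2}{\lambda} \leq \int_J \big(1 - c(\lambda y)\big)\,\d y &\leq \pi N \int_0^1 \big(1 - c(\lambda v(\theta))\big)\,\d\theta \\
&\leq \pi N \lambda \int_0^1 |u(\theta)|\,\d\theta \leq 2\pi N \lambda\, h(P).
\end{align*}
Therefore
\[
\pi\,\mathcal{D}(P) \leq \inf_{\lambda > 0} \Big( \frac{2}{\lambda} + 2\pi N\lambda\, h(P) \Big) = 4\sqrt{\pi N\, h(P)},
\]
which is Theorem \ref{Thm1}. \qed

\smallskip

{\sc Remark.} Suppose that we take for $\phi$ the characteristic function of $\{|y| \geq t\}$, and replace Theorem \ref{Thm2} by Davis's inequality $t\,|\{|v| \geq t\}| \leq \frac{\pi^2}{8k}\|u\|_{L^1}$ from \cite{D}. The same computation then returns the constant $\sqrt{2\pi/k}$ of Ganelius and Mignotte. The gain above comes from using a whole range of level sets of $v$ at once.

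\section{A subharmonic function}\label{Sec3}

It remains to prove Theorem \ref{Thm2}. We use three textbook facts (see \cite[\S 4.1]{H} and \cite[Chapter 2]{R}). A continuous function with non-negative distributional Laplacian is subharmonic. If $U$ is subharmonic and $f$ is analytic, then $U \circ f$ is subharmonic. Finally, a function that is subharmonic in the unit disk is at most, at the origin, its mean over any circle $|z| = r < 1$.

Define a continuous function on $\C$ by
\[
U(x+iy) = |x| + e^{-|x|}\,c(y).
\]
Writing $\delta_a$ for the unit mass at $a$, we have, as distributions on $\R$,
\[
|x|'' = 2\delta_0, \qquad \big(e^{-|x|}\big)'' = e^{-|x|} - 2\delta_0, \qquad c'' = -c + \delta_{-\pi/2} + \delta_{\pi/2}.
\]
In the Laplacian of $U$ the terms $\pm\, e^{-|x|}c(y)$ cancel, leaving
\[
\Delta U = 2\,\delta_0(x)\,\big(1 - c(y)\big) + e^{-|x|}\,\big(\delta_{-\pi/2}(y) + \delta_{\pi/2}(y)\big) \geq 0.
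\]
Thus $U$ is subharmonic. Now let $f$ be as in Theorem \ref{Thm2}, and write $f(re^{2\pi i\theta}) = u_r(\theta) + i v_r(\theta)$ for $0<r<1$. Since $f(0) = 0$ and $e^{-|x|} \leq 1$,
\begin{equation}\label{submean}
1 = U(f(0)) \leq \int_0^1 U\big(f(re^{2\pi i\theta})\big)\,\d\theta \leq \int_0^1 \Big( |u_r(\theta)| + c(v_r(\theta)) \Big)\,\d\theta.
\end{equation}
As $r \to 1^-$ we have $u_r \to u$ and $v_r \to v$ in $L^2(\R/\Z)$. The functions $|\cdot|$ and $c$ are Lipschitz, so we may pass to the limit in \eqref{submean}. This proves Theorem \ref{Thm2}, and completes the proof of Theorem \ref{Thm1}. \qed

\smallskip

{\sc Remark.} Distributions can be avoided. For $0<s<1$ let $U_s(x+iy) = |x| + s\,e^{-|x|}c(y)$. Near any point $x_0 + iy_0$, this function lies above a harmonic function that agrees with it at that point. To see this, assume by symmetry that $x_0 \geq 0$, and take $x$ if $|y_0| \geq \pi/2$, and $x + s\,e^{-x}\cos y$ if $|y_0| < \pi/2$. Only the second case with $x_0 = 0$ and $x<0$ needs checking. There the difference is $2(|x| - s \sinh|x| \cos y)$, which is non-negative for small $|x|$. The same touching property holds for $U_s \circ f$, which therefore satisfies the local sub-mean value inequality and is subharmonic. Letting $s \to 1^-$ gives \eqref{submean}.

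\end{document}
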